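\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Skew-morphisms of perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skew-morphism $\sigma$ of a finite group $G$ is encoded by its skew-product group $X=G\gp\sigma$. Chen, Du and Li determined $X$ when $G$ is a power of a nonabelian simple group. We determine $X$, modulo the core of $G$, for every finite perfect group $G$ (Theorem~\ref{main}). For an arbitrary direct product of nonabelian simple groups we determine $X$ itself and count the skew-morphisms (Theorem~\ref{prod} and Corollary~\ref{count}). We also extend the theorem of Bachrat\'y, Conder and Verret on core-free monolithic groups to groups with trivial soluble radical (Theorem~\ref{rad}), and classify the automorphism groups of core-free regular Cayley maps on perfect groups (Theorem~\ref{maps}).
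\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. A permutation $\sigma$ of a group $G$ is a \emph{skew-morphism} if $\sigma(1)=1$ and some function $\pi\colon G\to\ZZ$ satisfies $\sigma(gh)=\sigma(g)\sigma^{\pi(g)}(h)$ for all $g,h\in G$. Automorphisms are skew-morphisms, and the other skew-morphisms are called \emph{proper}. The notion is used in two settings.

\medskip
(1) \emph{Group factorizations.} Together with the left translations of $G$, a skew-morphism $\sigma$ generates its \emph{skew-product group} $X=G\gp\sigma$. Here $G\cap\gp\sigma=1$ and $\gp\sigma$ is core-free in $X$. Every factorization with these two properties arises in this way, as one sees from the action on the left cosets of $\gp\sigma$; see \cite{CJT}. Two factorizations give the same skew-morphism exactly when some isomorphism between them is the identity on $G$ and matches the chosen generators $\sigma$. The skew-morphism is an automorphism if and only if $G\lhd X$. We write $G_X$ for the core of $G$ in $X$.

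\medskip
(2) \emph{Cayley maps.} Skew-morphisms were introduced by Jajcay and \v Sir\'a\v n \cite{JS} to study regular Cayley maps. The groups of orientation-preserving automorphisms of regular Cayley maps on $G$ are the skew-product groups $X=G\gp\sigma$ which are generated by $\sigma$ and an involution. We call such a map \emph{core-free} if $G_X=1$.

\medskip
Much of the work on skew-morphisms concerns cyclic, dihedral and abelian groups; see for example \cite{KN,HKK,DLYZ,He}. For insoluble groups, the closest results to ours are the following three. Bachrat\'y, Conder and Verret \cite{BCV} treated simple groups, and classified the skew-product groups with $G_X=1$ when $G$ is monolithic, that is, when $G$ has a unique minimal normal subgroup and this subgroup is nonabelian. Chen, Du and Li \cite{CDL} treated $G=T^\ell$ with $T$ nonabelian simple. Di, Guo and Li \cite{DGL} described $X/G_X$ under the assumption that $|\sigma|$ is coprime to $|G|$.

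Here we treat all perfect groups, with no assumption on $\sigma$. In \cite{BCV} and \cite{CDL}, the condition $G_X=1$ forces $X$ to be almost simple. For perfect groups this fails, and we need a construction to state the answer.

A \emph{$c$-group} is a permutation group containing a full cycle. We call the following $c$-groups \emph{basic}.
\[
\begin{array}{|c|c|c|}\hline
S&\text{degree }m&\text{point stabilizer }T\\ \hline
\PSL(2,11)&11&A_5\\
M_{23}&23&M_{22}\\
A_m,\ m\ge7\text{ odd}&m&A_{m-1}\\
\PSL(f,2),\ f\ge4&2^f-1&\AGL(f-1,2)\\ \hline
\end{array}
\]
For a $c$-group $H$ on $\Delta$, let $\Lambda(H)$ be the set of integers $k$ for which $H$ has a block system $\{\Delta_1,\dots,\Delta_k\}$, the trivial systems included. The system is determined by $k$. For $k\in\Lambda(H)$ and $S\le\Sym(\Gamma)$, let $S\wr_kH=S^k\rtimes H$ be the group on $\Delta\times\Gamma$ in which $(s_1,\dots,s_k)h$ acts by
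\[
(\delta,\gamma)\mapsto(\delta^h,\gamma^{s_j})\qquad\text{for }\delta\in\Delta_j .
\]
This is the direct product when $k=1$ and the wreath product when $k=|\Delta|$. It is a variant of the generalized wreath product of \cite{BPRS}.

\begin{defi}\label{tower}
Let $r\ge0$, let $d_0,k_1,\dots,k_r$ be positive integers, and let $S_1,\dots,S_r$ be basic groups of degrees $m_1,\dots,m_r$. Let $\Lambda_0$ be the set of divisors of $d_0$, and put
\[
d_i=d_{i-1}m_i,\qquad \Lambda_i=\Lambda_{i-1}\cup\{em_i : e\in\Lambda_{i-1},\ k_i\mid e\}.
\]
The sequence $(d_0;(S_1,k_1),\dots,(S_r,k_r))$ is \emph{admissible} if
\[
k_i\in\Lambda_{i-1}\quad\text{and}\quad\gcd(m_i,d_{i-1}/k_i)=1\qquad(1\le i\le r).
\]
Its \emph{tower} is the permutation group $W_r$ of degree $d_r$, where $W_0$ is the regular cyclic group of order $d_0$ and $W_i=S_i\wr_{k_i}W_{i-1}$.
\end{defi}

Lemma~\ref{step} shows that $W_i$ is a $c$-group with $\Lambda(W_i)=\Lambda_i$, so the definition makes sense. Our main result is the following.

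\begin{theorem}\label{main}
\textup{(1)} Let $X=G\gp\sigma$ be a skew-product group of a perfect group $G$. Then $X/G_X$, acting on the cosets of $G$, is permutation isomorphic to a tower with $d_r=|\sigma|$, and $\sigma$ is proper if and only if $r\ge1$. If $G_X=1$, then
\begin{equation}\label{lcm}
d_r=\lcm(k_1m_1,\dots,k_rm_r).
\end{equation}

\textup{(2)} Conversely, every tower occurs in \textup{(1)}, and every tower satisfying \eqref{lcm} occurs with $G_X=1$.

\textup{(3)} Two towers are permutation isomorphic if and only if they have the same $d_0$ and, up to order, the same pairs $(S_i,k_i)$.
\end{theorem}

For example, the towers $A_7\times M_{23}$, $\PSL(2,11)\wr\ZZ_2$ and $A_7\wr A_7$ are skew-product groups of their core-free subgroups $A_6\times M_{22}$, $A_5\times\PSL(2,11)$ and $A_6\times(A_7\wr A_6)$.

\begin{cor}\label{quasi}
A perfect group with a proper skew-morphism has a quotient isomorphic to $A_5$, $M_{22}$, $A_{2j}$ or $\AGL(j,2)$, where $j\ge3$. A quasisimple group $G$ has a proper skew-morphism if and only if $G\cong M_{22}$, or $G/Z(G)$ is $A_5$ or $A_{2j}$ with $j\ge3$.
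\end{cor}

Theorem~\ref{main} does not describe the extension of $G_X$ by the tower. We solve this extension problem when $G$ is a direct product of nonabelian simple groups, which need not be isomorphic.

\begin{defi}\label{datum}
Let $G$ be a direct product of nonabelian simple groups. A \emph{datum} for $G$ consists of the following.
\begin{itemize}
\item A decomposition $G=N\times\prod_{i=1}^r(T_i\times S_i^{k_i-1})$ with $r\ge0$, and an embedding of each $T_i$ as a point stabilizer of the basic group $S_i$, of degree $m_i$. Thus $G\le E:=N\times\prod_{i=1}^rS_i^{k_i}$.
\item An automorphism $\theta=(\alpha,\theta_1,\dots,\theta_r)$ of $E$. Here $\alpha\in\Aut(N)$, $\theta_i$ permutes the $k_i$ factors of $S_i^{k_i}$ cyclically, and $\theta_i^{k_i}$ acts on the factor containing $T_i$ as conjugation by an $m_i$-cycle $t_i$.
\end{itemize}
Put $m=m_1\cdots m_r$ and $k=\lcm(k_1,\dots,k_r)$. Let $\varpi$ be the set of primes dividing $m$, and let $\beta$ be the $\varpi$-part of $\alpha$. We require that
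\begin{itemize}
\item[(a)] the $m_i$ are pairwise coprime, and $\gcd(m_i,k/k_i)=1$ for each $i$;
\item[(b)] $\beta^k\in\Inn(N)$ and $\beta^{km}=1$.
\end{itemize}
\end{defi}

\begin{theorem}\label{prod}
Let $G$ be a direct product of nonabelian simple groups. For each datum, $d=|\theta|/m$ is an integer. In $\Aut(E)\times\ZZ_d$, identify $E$ with $\Inn(E)\times\{0\}$ and put $\sigma=(\theta,1)$. Then $X=E\gp\sigma=G\gp\sigma$ is a skew-product group of $G$, with $G_X=N$. Every skew-morphism of $G$ arises in this way.
\end{theorem}

If $G=T^\ell$, then every $k_i$ is $1$ because $S_i\not\cong T_i$, and (a) gives $r\le1$. This is the case covered by \cite[Theorem 1.1]{CDL}.

The data can be counted. A \emph{string} is a sequence $(T,U_2,\dots,U_j)$, with $j\ge1$, of distinct minimal normal subgroups of $G$ such that $T$ is isomorphic to the point stabilizer of a basic group $S$, and $U_2,\dots,U_j$ are isomorphic to $S$. Note that $T$ determines $S$. Put
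\[
\nu(A_5)=240,\qquad \nu(M_{22})=1774080,\qquad \nu(A_{2j})=|\Aut(A_{2j})|\quad(j\ge3).
\]
These are the numbers of proper skew-morphisms of the simple groups concerned, which were first counted in \cite{BCV}.

\begin{cor}\label{count}
A direct product $G$ of nonabelian simple groups has exactly
\[
\sum_{\mathcal F}a(\mathcal F)\prod_{i=1}^{r}\nu(T_i)\,|\Aut(S_i)|^{k_i-1}
\]
skew-morphisms. Here $\mathcal F$ runs over the sets of $r\ge0$ disjoint strings, with first terms $T_i$ and lengths $k_i$, which satisfy \textup{(a)}. The number $a(\mathcal F)$ counts the $\alpha\in\Aut(N)$ satisfying \textup{(b)}, where $N$ is the product of the simple factors of $G$ not occurring in $\mathcal F$.
\end{cor}

The method also applies to many groups which are not perfect.

\begin{theorem}\label{rad}
Let $G\ne1$ have trivial soluble radical, and let $X=G\gp\sigma$ be a skew-product group with $G_X=1$. Then there are positive integers $k_1,\dots,k_r$ and primitive groups $P_1,\dots,P_r$ of pairwise coprime degrees $m_1,\dots,m_r$ with the following properties.
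\begin{itemize}
\item[(1)] Each $(P_i,m_i)$ is one of $(A_m,m)$ with $m\ge7$ odd, $(\Sym(m),m)$ with $m\ge6$, $(\PSL(2,11),11)$, $(M_{11},11)$ and $(M_{23},23)$.
\item[(2)] With $S_i=\soc(P_i)$, we have $\prod_iS_i^{k_i}\le X\le\prod_i(P_i\wr\Sym(k_i))$, acting on a disjoint union of sets $\Sigma_i$ of size $k_im_i$.
\item[(3)] The element $\sigma$ induces a full cycle on each $\Sigma_i$, and $G$ is the pointwise stabilizer of $r$ points $\omega_i\in\Sigma_i$.
\item[(4)] $\soc(G)=\prod_i(T_i\times S_i^{k_i-1})$, where $T_i$ is the socle of a point stabilizer of $S_i$, and $T_i\lhd G$.
\end{itemize}
\end{theorem}

If $G$ is monolithic, then (4) gives $r=k_1=1$, and we recover the list in \cite[Theorem 1.1]{BCV}. Our last result concerns maps.

\begin{theorem}\label{maps}
The automorphism groups of core-free regular Cayley maps on nontrivial perfect groups $G$ are exactly the towers with $r\ge1$ which satisfy \eqref{lcm}, where $G$ is the point stabilizer of the tower.
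\end{theorem}

As in \cite{BCV,CDL}, we regard $X/G_X$ as a $c$-group and use the list of primitive $c$-groups, which depends on the classification of finite simple groups. The main additional step is a transfer argument. It shows that a $c$-group with a nontrivial perfect point stabilizer induces a basic group on some minimal block, and this makes an induction on the degree possible.

Section 2 contains the preliminary results. Theorems~\ref{main}, \ref{prod}, \ref{rad} and \ref{maps} are proved in Sections 3, 4, 5 and 6, respectively.

\section{Preliminaries}

From now on permutations act on the right. If $X$ acts on $\Omega$ and $B\subseteq\Omega$, then $X_B$ is the setwise stabilizer of $B$, and $X_B^B$ is the group it induces on $B$. For a block system $\BB$, the group induced on $\BB$ is $X^\BB$. A \emph{minimal block} is a block which is minimal subject to having more than one point; it may be all of $\Omega$.

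Let $X$ be a $c$-group of degree $n$ with a full cycle $c$, and let $G=X_\omega$. Identify $\omega^{c^i}$ with $i\in\ZZ_n$. A subgroup of index $e$ containing $G$ equals $G\gp{c^e}$, and the corresponding block system $\BB$ consists of the residue classes modulo $e$. We use the following consequences freely.
\begin{itemize}
\item A block system is determined by its number of blocks. A system with $e$ blocks refines one with $e'$ blocks if and only if $e'\mid e$.
\item Two blocks meeting in exactly one point have coprime sizes.
\item The element $c^e$ fixes every $B\in\BB$ and induces a full cycle on it. Hence, for $\omega\in B\in\BB$, both $X^\BB$ and $X_B^B$ are $c$-groups, and in each of them the image of $G$ is a point stabilizer.
\end{itemize}

\begin{prop}[\cite{Jon}; see also \cite{LP}]\label{prim}
A primitive $c$-group $P$ of degree $m>1$ is one of the following:
\begin{itemize}
\item[(1)] $\ZZ_m\le P\le\AGL(1,m)$ with $m$ prime;
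\item[(2)] $\Sym(m)$, or $A_m$ with $m$ odd;
\item[(3)] $\PGL(f,q)\le P\le{\rm P\Gamma L}(f,q)$ with $f\ge2$, on points or hyperplanes;
\item[(4)] $\PSL(2,11)$ or $M_{11}$ with $m=11$, or $M_{23}$ with $m=23$.
\end{itemize}
\end{prop}

In particular, if $P$ is insoluble, then its socle $S$ is simple and $2$-transitive, and $P/S$ is soluble. If $P_\omega$ is perfect, then $P$ is basic or regular of prime degree. Indeed, in case (3) a perfect stabilizer forces $P=\PGL(f,q)$, and $\AGL(f-1,q)$ is perfect only for $q=2$ and $f\ge4$; the other cases are immediate.

\begin{prop}[{\cite[Lemma, p.~328]{Sco}}]\label{scott}
Let $S$ be a nonabelian simple group. A subgroup of $S^I$ which projects onto every factor is a direct product of full diagonal subgroups of $S^{I_1},\dots,S^{I_k}$, for some partition $I_1,\dots,I_k$ of $I$.
\end{prop}

\begin{prop}[\cite{Atlas}]\label{mult}
The Schur multiplier is trivial for $M_{23}$, is cyclic of order $6$ for $A_6$ and $A_7$, and has order $2$ for $\PSL(2,11)$, $A_5$ and $A_m$ with $m\ge8$.
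\end{prop}

Let $\mathcal P$ consist of the basic groups, the groups $\Sym(m)$ with $m\ge6$, and $M_{11}$ of degree $11$. The ideas behind the next two lemmas are known. Muzychuk and Ponomarenko \cite[Section 4]{MP} study imprimitive $c$-groups by means of automorphisms centralizing a regular cyclic subgroup and an embedding into a wreath product. Versions of Lemma~\ref{block}(1) appear in \cite[Section 3]{KNR} and \cite[Lemma 28]{Zh}. We prove the statements in the form we need.

\begin{lem}\label{cent}
Let $P\in\mathcal P$ have degree $m$ and socle $S$, and regard $P$ as a subgroup of $\Aut(S)$. If $t\in P$ is an $m$-cycle, then $C_{\Aut(S)}(t)=\gp t$.
\end{lem}

\begin{proof}
The centralizer of $t$ in $\Sym(m)$ is $\gp t$. This settles $M_{11}$, $M_{23}$ and $S=A_m$ with $m\ne6$. For $m=6$, an outer automorphism of $\Sym(6)$ changes the cycle type of $t$. An element of order $11$ generates its own centralizer in $\PGL(2,11)$.

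Let $S=\PSL(f,2)$. The eigenvalues of $t$ are $\lambda^{2^j}$ for $0\le j<f$, where $\lambda$ has order $2^f-1$. The image of $t$ under an outer automorphism has the eigenvalue $\lambda^{-1}$. This is not an eigenvalue of $t$, since $2^j+1<2^f-1$. So no outer automorphism fixes $t$.
\end{proof}

\begin{lem}\label{block}
Let $X$ be a $c$-group of degree $n$ on $\Omega$ with a full cycle $c$, and let $G=X_\omega$. Let $B\ni\omega$ be a minimal block, of size $m$, with block system $\BB$. Suppose that $P=X_B^B$ is insoluble, with socle $S$. Let $K$ be the kernel of $X$ on $\BB$, and let $M$ be the last term of the derived series of $K$.
\begin{itemize}
\item[(1)] $M=L_1\times\dots\times L_k\cong S^k$ is a minimal normal subgroup of $X$ whose orbits are the blocks of $\BB$, and $k\in\Lambda(X^\BB)$. The factor $L_1$ acts faithfully on $B$ as $S$, and $M\cap G=(L_1)_\omega\times L_2\times\dots\times L_k$.
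\end{itemize}
If $P\in\mathcal P$, then the following also hold.
\begin{itemize}
\item[(2)] $\gcd(m,n/(km))=1$. The element $c$ permutes the $L_j$ cyclically, and $c^k$ acts on $L_1$ as conjugation by an $m$-cycle of $P$. In particular, $c$ induces an automorphism of order $km$ on $M$.
\item[(3)] $X$ has a block system $\Sigma$ with $km$ blocks such that $M^\Sigma=S^k\le X^\Sigma\le P\wr\Sym(k)$.
\item[(4)] If $P=S$, then $X$ is permutation isomorphic to $S\wr_kX^\BB$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $c^{n/m}\in K$, the group $K^B$ is a nontrivial normal subgroup of $P$. So it contains $S$, and $M^B=S$ because $P/S$ is soluble. The same holds on every block. By Proposition~\ref{scott}, $M=L_1\times\dots\times L_k$, where $L_j\cong S$ and the supports $D_j$ of the $L_j$ are unions of blocks of $\BB$ which partition $\Omega$. The group $X$ permutes the $L_j$ as it permutes the $D_j$, and hence transitively. Number them so that $B\subseteq D_1$ and $D_j=D_1^{c^{j-1}}$. Then (1) follows.

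(2) Put $Y=N_X(L_1)=X_{D_1}=G\gp{c^k}$. Identify $L_1$ with $S$ by restriction to $B$, and let $\rho\colon Y\to\Aut(S)$ be the conjugation action. For $y\in X_B$ we have $\rho(y)=y^B\in P$. Thus $\rho(G)=P_\omega$, and $t=\rho(c^{n/m})$ is an $m$-cycle. The element $u=\rho(c^k)$ centralizes $t$, so $u\in\gp t$ by Lemma~\ref{cent}. Since $u^{n/(km)}=t$, it follows that $u$ generates $\gp t$ and that $n/(km)$ is coprime to $m$. Conjugating by $c$ shows that $c^k$ has order $m$ on every $L_j$.

(3) We have $\rho(Y)=P_\omega\gp t=P$. So $\rho^{-1}(P_\omega)$ contains $G$ and has index $km$ in $X$. Let $\Sigma$ be the corresponding block system, and let $\Sigma_j$ be the set of its members lying in $D_j$. Then $Y$ acts on $\Gamma:=\Sigma_1$ as $P$, through $\rho$. Label $\Sigma_j$ by $\Gamma$ using $c^{j-1}$. This gives $X^\Sigma\le P\wr\Sym(k)$. Now $\rho(L_1)=S$ and $\rho(L_j)=1$ for $j>1$. Hence each $L_j$ acts as $S$ on $\Sigma_j$ and trivially on the rest of $\Sigma$, and $M^\Sigma=S^k$.

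(4) Send a point of $\Omega$ to the pair consisting of its block in $\BB$ and the label of its block in $\Sigma$. This pair determines the point modulo $n/m$ and modulo $km$, and $\lcm(n/m,km)=n$ by (2). So we have a bijection $\Omega\to\BB\times\Gamma$. By (3), it identifies $X$ with a subgroup of $P\wr_kX^\BB$. If $P=S$, then equality holds because $|X|\ge|M|\,|X^\BB|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first show that the towers are exactly the $c$-groups with a perfect point stabilizer. We then find the core of the cyclic subgroup, and finally decide when two towers are isomorphic.

\begin{lem}\label{step}
Let $H$ be a $c$-group of degree $d$ on $\Delta$, let $k\in\Lambda(H)$, and let $S$ be a basic group of degree $m$ on $\Gamma$ with $\gcd(m,d/k)=1$. Then $W=S\wr_kH$ is a $c$-group, and
\[
\Lambda(W)=\Lambda(H)\cup\{em : e\in\Lambda(H),\ k\mid e\}.
\]
The stabilizer of $(\delta,\gamma)\in\Delta_1\times\Gamma$ is $(S_\gamma\times S^{k-1})\rtimes H_\delta$, which is perfect if $H_\delta$ is.
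\end{lem}

\begin{proof}
The description of the stabilizer is immediate, and a group generated by perfect subgroups is perfect. Let $h\in H$ and $t\in S$ be full cycles, and put $c=(1,\dots,1,t)h$. Then $c$ permutes the sets $\Delta_j\times\Gamma$ cyclically, and $c^k=(t,\dots,t)h^k$. On the two coordinates of $\Delta_1\times\Gamma$, this element induces cycles of the coprime lengths $d/k$ and $m$. Hence $c$ is a full cycle.

Let $D$ be a block of $W$ containing $(\delta,\gamma)$. The fibres $\{\delta'\}\times\Gamma$ are minimal blocks, and their nonempty intersections with $D$ all have the same size. So either $D$ is a union of fibres, or $D$ meets each fibre in at most one point. In the first case $D=D'\times\Gamma$ for a block $D'$ of $H$. In the second case $D$ is fixed pointwise by $S_\gamma\times S^{k-1}$, since this group preserves $D$ and every fibre. Its set of fixed points is $\Delta_1\times\{\gamma\}$, so $D=D'\times\{\gamma\}$ for a block $D'\subseteq\Delta_1$ of $H$. Conversely, all sets of these two forms are blocks. This gives $\Lambda(W)$.
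\end{proof}

Thus every tower is a $c$-group with a perfect point stabilizer. The next lemma is the key to the converse.

\begin{lem}\label{transfer}
Let $X$ be a $c$-group whose point stabilizer $G=X_\omega$ is perfect and nontrivial. Then $X_B^B$ is basic for some minimal block $B$.
\end{lem}

\begin{proof}
Let $n$ be the degree and let $c\in X$ be a full cycle. The normal closure $R$ of $G$ in $X$ is perfect, and $R\ne G$ because $G$ is core-free. Write $R=G\gp{c^e}$ with $e=|X:R|$. Choose $Y$ minimal subject to $G<Y\le R$, and put $m=|Y:G|$. Then $Y=G\gp{c^{n/m}}$, and $B=\omega^Y$ is a minimal block with $X_B=Y$. The primitive $c$-group $Y^B$ has the perfect point stabilizer $G^B$, so it is basic or regular.

Suppose that it is regular. Then $G\lhd Y$, and $Y/G$ is cyclic of order $m$, generated by $Gc^{n/m}$. Consider the transfer homomorphism $V\colon R\to Y/G$. The elements $c^{ei}$ with $0\le i<n/(me)$ form a transversal of $Y$ in $R$. Computing with this transversal gives
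\[
V(c^e)=G(c^e)^{n/(me)}=Gc^{n/m}\ne1 .
\]
So $R$ has a nontrivial abelian quotient, a contradiction.
\end{proof}

\begin{lem}\label{class}
Every $c$-group $X$ with a perfect point stabilizer $G$ is permutation isomorphic to a tower.
\end{lem}

\begin{proof}
We use induction on the degree $n$. If $G=1$, take $r=0$. Otherwise Lemma~\ref{transfer} gives a minimal block $B$, of size $m$ and with block system $\BB$, such that $S=X_B^B$ is basic. By Lemma~\ref{block}, $X$ is permutation isomorphic to $S\wr_kH$, where $H=X^\BB$ has degree $d=n/m$, $k\in\Lambda(H)$ and $\gcd(m,d/k)=1$. The point stabilizer of $H$ is a quotient of $G$, so $H$ is a tower by induction. By the formula for $\Lambda$ in Lemma~\ref{step}, appending $(S,k)$ to its sequence gives an admissible sequence, whose tower is $X$.
\end{proof}

Let $W=W_r$ be a tower. The kernel $S_i^{k_i}$ of $W_i\to W_{i-1}$ is a chief factor of $W$. So the kernel of $W\to W_0$ is perfect, and hence equals $W'$. In particular,
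\begin{equation}\label{inv}
|W:W'|=d_0,\ \text{and the nonabelian chief factors of $W$ are the $S_i^{k_i}$.}
\end{equation}

\begin{lem}\label{core}
Let $c$ be a full cycle in a tower $W$. Then the core of $\gp c$ in $W$ is $\gp{c^l}$, where $l=\lcm(k_1m_1,\dots,k_rm_r)$.
\end{lem}

\begin{proof}
Let $Z$ be the intersection of the centralizers in $W$ of the chief factors $S_i^{k_i}$. Then $Z$ contains every abelian normal subgroup of $W$. Since these factors have trivial centre and form a series for $W'$, we have $Z\cap W'=1$, and so $Z$ is central. Therefore the core of $\gp c$ is $\gp c\cap Z$. Apply Lemma~\ref{block}(2) to $W_i$ and its fibres. It shows that $c$ induces an automorphism of order $k_im_i$ on $S_i^{k_i}$. Hence $\gp c\cap Z=\gp{c^l}$.
\end{proof}

\begin{lem}\label{unique}
Two admissible sequences with the same $d_0$ and, up to order, the same pairs have permutation isomorphic towers.
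\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $n$ be the common degree. Let $(S,k)$ be the last pair of the first sequence, with $S$ of degree $m$. Then every $k_i$ divides $n/m$, and $n/(km)$ is coprime to $m$.

Suppose that in the second sequence $(S,k)$ is followed by a pair $(S^*,k^*)$, with $S^*$ of degree $m^*$. Let $H$, of degree $d$, be the tower of the part of this sequence preceding $(S,k)$. Since $k\mid d$ and $dmm^*\mid n$, both $n/(dm)$ and $dm^*/k$ divide $n/(km)$. So both are coprime to $m$. Hence $k^*$ divides $\gcd(dm,n/m)=d$. The system of $k^*$ blocks of $S\wr_kH$ therefore consists of unions of fibres, and so $k^*\in\Lambda(H)$. Also $\gcd(m^*,d/k^*)=1$, because $\gcd(m^*,dm/k^*)=1$.

It follows that the two pairs are admissible in the opposite order. Moreover,
\[
S^*\wr_{k^*}(S\wr_kH)\qquad\text{and}\qquad S\wr_k(S^*\wr_{k^*}H)
\]
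are both the group $(S^k\times (S^*)^{k^*})\rtimes H$ on $\Delta\times\Gamma\times\Gamma^*$. So exchanging the two pairs affects neither the admissibility of later pairs nor the tower. In this way we move $(S,k)$ to the end of the second sequence, and then apply induction to the remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) On the cosets of $G$, the group $X/G_X$ is a $c$-group of degree $|\sigma|$ with the perfect point stabilizer $G/G_X$. It is a tower by Lemma~\ref{class}, and $G=G_X$ exactly when $r=0$. If $G_X=1$, then \eqref{lcm} follows from Lemma~\ref{core}, since $\gp\sigma$ is core-free.

(2) Let $W$ be a tower of degree $n$, and let $\sigma\in W$ be a full cycle. If \eqref{lcm} holds, take $X=W$ and $G=W_\omega$, and use Lemma~\ref{core}. In general we borrow a construction from \cite[Section 4]{BCV}, and take $X=A_5^n\rtimes W$ and $G=A_5^n\rtimes W_\omega$. Then $G$ is perfect, $G_X=A_5^n$, and $\gp\sigma$ is a complement to $G$. It is core-free because $A_5^n$ has trivial centralizer in $X$.

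(3) Distinct basic groups are nonisomorphic, so this follows from \eqref{inv}, the Jordan--H\"older theorem and Lemma~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quasi}]
Let $\sigma$ be a proper skew-morphism of a perfect group $G$, so that $r\ge1$. The point stabilizer of $W_1$ is $T_1\times S_1^{k_1-1}$, where $T_1$ is the point stabilizer of $S_1$. It is a quotient of $G$, which proves the first assertion.

Now let $G$ be quasisimple, and let $Y\ge G$ be the stabilizer in $X$ of a fibre of $W_r$. Then $Y/G_Y\cong S_r$, and $G/G_Y$ is its point stabilizer. This stabilizer must be simple, and $G_Y=Z(G)$. As $G$ is maximal and not normal in $Y$, its conjugates generate $Y$. So $Y$ is perfect and centralizes $Z(G)$. If $S_r=M_{23}$, then $Z(G)=1$ by Proposition~\ref{mult}. Hence $G$ is one of the groups listed.

Conversely, $M_{22}$ has the skew-product group $M_{23}$. Let $G$ be quasisimple with $T=G/Z(G)$ equal to $A_5$ or $A_{2j}$, and let $S$ be the corresponding basic group, of degree $m$. By Proposition~\ref{mult}, the multipliers of $S$ and $T$ are cyclic of the same order, which is coprime to $m$. Let $Y$ be the perfect central extension of $S$ whose centre $Z$ has order $|Z(G)|$, and let $G_1$ be the preimage of $T$ in $Y$. The transfer $Y\to G_1/G_1'$ is trivial and sends $z\in Z$ to $z^mG_1'$. Thus $Z\le G_1'$, so $G_1$ is perfect, and $G_1\cong G$ because the multiplier of $T$ is cyclic. An $m$-cycle of $S$ lifts to an element $\sigma\in Y$ of order $m$. Then $Y=G_1\gp\sigma$ is a skew-product group in which $G_1$ is not normal.
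\end{proof}

\section{Proof of Theorem~\ref{prod}}

In this section $G$ is a direct product of nonabelian simple groups. The theorem is the combination of the next two lemmas.

\begin{lem}
Every datum gives a skew-product group as described in Theorem~\ref{prod}, with $G_X=N$.
\end{lem}

\begin{proof}
We have $|\theta_i|=k_im_i$. By (a), a prime dividing $m_i$ divides no other $m_j$, and it divides $k$ and $k_i$ to the same power. Hence $\lcm(k_1m_1,\dots,k_rm_r)=km$. By (b), $|\theta|=\lcm(|\alpha|,km)=dm$, where $k\mid d$ and $d/k$ is coprime to $m$.

The order of the $\varpi'$-part of $\alpha$ divides $d$, so $\alpha^d=\beta^d$, which is inner by (b). Each $\theta_i^d$ is inner since $k_i\mid d$. Therefore $\sigma^d\in E$, $|X:E|=d$ and $|\sigma|=dm$.

The set of cosets of $G$ in $E$ is the product of the sets of cosets of $T_i$ in $S_i$. On the $i$th of these, $\sigma^d$ acts as $t_i^{d/k_i}$, which is an $m_i$-cycle. The $m_i$ are pairwise coprime, so $E=G\gp{\sigma^d}$ and $X=G\gp\sigma$. As $|X:G|=dm=|\sigma|$, we have $G\cap\gp\sigma=1$.

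A normal subgroup of $X$ inside $\gp\sigma$ meets $E$ trivially, and so centralizes $E$. It is then trivial, because $|\theta|=|\sigma|$. Finally, $N\lhd X$, while each $S_i^{k_i}$ is a minimal normal subgroup of $X$ not contained in $G$. Hence $G_X=N$.
\end{proof}

\begin{lem}
Every skew-product group $X=G\gp\sigma$, together with its generator $\sigma$, arises from a datum.
\end{lem}

\begin{proof}
Put $N=G_X$, so that $G=N\times C_G(N)$. By Theorem~\ref{main}, $X/N$ is a tower $W=W_r$. Let $T_i$ be the point stabilizer of $S_i$, and define $m$, $k$ and $\varpi$ as in Definition~\ref{datum}. We proceed in three steps.

\smallskip
(i) \emph{The tower.} Fix $i$ and put $H=W_{i-1}$. The point stabilizer $(T_i\times S_i^{k_i-1})\rtimes H_\delta$ of $W_i$ is a quotient of $G$. So each of its subnormal subgroups is normal, and is a product of nonabelian simple groups. It follows that $T_i$ is simple and that $H_\delta$ fixes each of the $k_i$ blocks. Thus $H$ induces a regular cyclic group on these blocks. Hence $H'$ centralizes $S_i^{k_i}$, and $k_i\mid d_0$ by \eqref{inv}. By induction on $i$,
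\[
W'=\prod_{i=1}^rS_i^{k_i},\qquad G/N=\prod_{i=1}^r(T_i\times S_i^{k_i-1}).
\]
Admissibility says that $m_i$ is coprime to $(d_0/k_i)m_1\cdots m_{i-1}$. This gives (a), and shows that $d_0/k$ is an integer coprime to $m$.

\smallskip
(ii) \emph{The group $E$.} Let $E$ be the normal closure of $G$ in $X$. By (i), $E/N=W'$. The normal subgroup $N\times C_X(N)$ of $X$ contains $G$, and hence contains $E$. Therefore $E=N\times C_E(N)$. The natural isomorphism $C_E(N)\to W'$ commutes with the action of $X$ and maps $C_G(N)$ onto $G/N$. So $G\le E$ has the form required in Definition~\ref{datum}.

\smallskip
(iii) \emph{The automorphism.} Let $\theta=(\alpha,\theta_1,\dots,\theta_r)$ be the automorphism of $E$ induced by $\sigma$. By Lemma~\ref{block}(2), applied to $W_i$, each $\theta_i$ has the required form. A power of $\sigma$ which centralizes $E$ is central in $X$, and so is trivial. Thus $|\theta|=|\sigma|=d_0m$. Moreover $\alpha^{d_0}$ is inner, because $\sigma^{d_0}\in E$. Since $d_0/k$ is a $\varpi'$-number, the $\varpi$-part $\beta$ of $\alpha$ satisfies (b).

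We now have a datum with $d=d_0$. Conjugation on $E$ and the quotient map $X\to X/E\cong\ZZ_d$ define a homomorphism $X\to\Aut(E)\times\ZZ_d$. It is injective since $Z(E)=1$. It restricts to the stated identification on $E$, and it sends $\sigma$ to $(\theta,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
In Theorem~\ref{prod} we have $E=X'$, and $\theta$ is induced by $\sigma$. So two data give the same skew-morphism if and only if some isomorphism between their groups $E$ is the identity on $G$ and intertwines their automorphisms $\theta$. In particular, the skew-morphism determines $N$ and $\alpha$. It also determines a set $\mathcal F$ of strings, in which $T_i$ is followed by the successive images $U_2,\dots,U_{k_i}$ under $\theta$ of the factor $S_i$ containing $T_i$.

Fix $\mathcal F$. There are $a(\mathcal F)$ choices for $\alpha$. For each $i$, we choose the overgroup $S_i\ge T_i$ together with $t_i$, up to isomorphisms fixing $T_i$ pointwise. We then choose the $k_i-1$ isomorphisms $S_i\to U_2\to\dots\to U_{k_i}$ induced by $\theta_i$, and the remaining isomorphism back to $S_i$ is determined by $t_i$. As $S_i=T_i\gp{t_i}$, only the identity automorphism of $S_i$ centralizes both $T_i$ and $t_i$. So different choices give different skew-morphisms.

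For the same reason, $\Aut(S)$ acts freely on the pairs consisting of an embedding $T\to S$ and an $m$-cycle. For $S=\PSL(2,11)$, $M_{23}$ and $A_m$, the numbers of subgroups isomorphic to $T$ are $22$, $23$ and $m$. The numbers of $m$-cycles are $120$, $2|M_{23}|/23$ and $(m-1)!$; see \cite{Atlas}. In each case the product of the two numbers with $|\Aut(T)|/|\Aut(S)|$ is $\nu(T)$.
\end{proof}

\begin{exam}
Let $G=A_5\times\PSL(2,11)$. The sets $\mathcal F$ are $\emptyset$, $\{(A_5)\}$ and $\{(A_5,\PSL(2,11))\}$, and in each case (b) holds for every $\alpha$. So $G$ has
\[
120\cdot1320+1320\cdot240+240\cdot1320=792000
\]
skew-morphisms. Those of the third kind have order $22$ and skew-product group $\PSL(2,11)\wr\ZZ_2$.
\end{exam}

\section{Proof of Theorem~\ref{rad}}

Regard $X$ as a $c$-group of degree $n=|\sigma|>1$ with $G=X_\omega$. Let $B_1,\dots,B_r$ be the minimal blocks containing $\omega$, and put $m_i=|B_i|$ and $P_i=X_{B_i}^{B_i}$. Any two of these blocks meet in $\{\omega\}$, so the $m_i$ are pairwise coprime. The proof has four steps.

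\smallskip
(i) \emph{The groups $P_i$.} Suppose that $P_i$ is soluble. Then so is the kernel $K$ of $X$ on the block system of $B_i$, and hence $K\cap G=1$. Thus $|K|=m_i$ and $K=\gp{\sigma^{n/m_i}}$, which is impossible because $\gp\sigma$ is core-free.

So $P_i$ is insoluble, and Lemma~\ref{block}(1) gives a minimal normal subgroup $M_i\cong S_i^{k_i}$ of $X$ having $B_i$ as an orbit. It also shows that a point stabilizer of $S_i$ is isomorphic to a subnormal subgroup of $G$, and so has trivial soluble radical. In Proposition~\ref{prim}, this excludes case (3) and the degree $5$. This proves part (1), and in particular $P_i\in\mathcal P$.

\smallskip
(ii) \emph{The minimal normal subgroups.} The $M_i$ are distinct, since their orbits are. Let $M$ be any minimal normal subgroup of $X$. Its orbit $D=\omega^M$ is a block with more than one point, so it contains some $B_i$. Then $M_i\le X_{B_i}\le X_D$. If $M\ne M_i$, then $M_i^D$ centralizes the transitive group $M^D$, and so is semiregular. This is false, because $M_i^{B_i}=S_i$ is not regular. Hence $M=M_i$.

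\smallskip
(iii) \emph{The embedding.} Let $\Sigma_i$ be the block system given by Lemma~\ref{block}(3) for $B_i$, and let $\omega_i$ be its member containing $\omega$. The group $M_i$ is faithful on $\Sigma_i$, so by (ii) $X$ is faithful on the disjoint union of the $\Sigma_i$. For $j\ne i$, the group $M_j$ acts trivially on $\Sigma_i$, since $S_i^{k_i}$ has trivial centralizer in $P_i\wr\Sym(k_i)$. This proves part (2).

The element $\sigma$ is a full cycle on each $\Sigma_i$. So a power of $\sigma$ fixing every $\omega_i$ acts trivially on every $\Sigma_i$, and is the identity. The pointwise stabilizer of the $\omega_i$ therefore contains $G$ and meets $\gp\sigma$ trivially. Hence it equals $G$, which proves part (3).

\smallskip
(iv) \emph{The socle of $G$.} By part (3), $A=\prod_i(T_i\times S_i^{k_i-1})$ is the socle of $G\cap\prod_iM_i$, and both $A$ and the $T_i$ are normal in $G$. The supports of the simple factors of $A$ partition the set of points other than the $\omega_i$. Each factor is primitive and nonregular on its support; for $T_i$, the action is that of $A_{m-1}$ on $m-1$ points, $A_5$ or $A_6$ on $10$ points, or $M_{22}$ on $22$ points. An element of $C_G(A)$ preserves each support, and so fixes it pointwise. Thus $C_G(A)=1$, and $A=\soc(G)$. \qed

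\begin{rem}
Theorem~\ref{rad} does not list the groups induced by $X$ on the simple factors of the $M_i$, and in fact every $c$-group $H$ occurs. If $H$ has degree $d$, then $A_7\wr H$ is a $c$-group by Lemma~\ref{step}. This group and its point stabilizer both have trivial soluble radical, since $A_6\times A_7^{d-1}$ has trivial centralizer.
\end{rem}

\section{Proof of Theorem~\ref{maps}}

By Theorem~\ref{main}, the automorphism group of a core-free regular Cayley map on a nontrivial perfect group is a tower with $r\ge1$ which satisfies \eqref{lcm}. Conversely, by Lemma~\ref{core}, every full cycle in such a tower generates a core-free complement to the point stabilizer. It remains to generate the tower by a full cycle and an involution. We begin with the basic groups, for most of which this is already in \cite{CDL,DGL}.

\begin{lem}\label{gen}
Every basic group $S$ is generated by a full cycle $t$ and an involution $s$.
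\end{lem}

\begin{proof}
For $A_m$, take $t=(1,2,\dots,m)$ and $s=(1,2)(3,4)$, as in \cite[Section 4.2]{CDL}. In $\PSL(2,11)$ and $M_{23}$ any involution will do, because the maximal subgroups containing $t$ have odd order \cite{Atlas}.

For $\PSL(f,2)$, let $s$ be a transvection. By \cite{Kan}, a subgroup of $\GL(f,2)$ containing a Singer cycle has a naturally embedded $\GL(f/e,2^e)$ as a normal subgroup, for some $e\mid f$. Apply this to $\gp{s,t}$, so that $s\in{\rm\Gamma L}(f/e,2^e)$. The fixed space of an involution in this group has codimension divisible by $e$ if the involution is $\mathbb F_{2^e}$-linear, and codimension $f/2\ge2$ otherwise. Since $s$ fixes a hyperplane, $e=1$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{maps}.

\begin{lem}
Every tower is generated by a full cycle and an element $\iota$ which fixes a point and satisfies $\iota^2=1$. If $r\ge1$, then $\iota\ne1$.
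\end{lem}

\begin{proof}
For $r=0$, take $\iota=1$. Let $W=S\wr_kH$, where $H$ is a tower of degree $d$. By induction $H=\gp{h,z}$, where $h$ is a full cycle, $z^2=1$, and $z$ fixes a point, which we may take to lie in $\Delta_1$. With $s$ and $t$ as in Lemma~\ref{gen}, put
\[
c=(1,\dots,1,t)h,\qquad \iota=(s,1,\dots,1)z .
\]
Then $c$ is a full cycle, by the proof of Lemma~\ref{step}. Since $z$ fixes $\Delta_1$, the element $\iota$ is an involution. It fixes a point, because $S$ has odd degree. The group $U=\gp{c,\iota}$ maps onto $H$, so it suffices to show that $K=U\cap S^k$ equals $S^k$.

We have $c^d=(t,\dots,t)^{d/k}$, and $d/k$ is coprime to $|t|$. Hence $(t,\dots,t)\in K$. The first projection of $K$ contains $t$ and is normalized by $s$, so it is $S$. Conjugating by $c$ shows that every projection is $S$. By Proposition~\ref{scott}, $K$ is a product of diagonal subgroups.

Let $L$ be the diagonal subgroup involving the first coordinate, and let $I$ be its set of coordinates. For $j\in I$ there is $\phi_j\in\Aut(S)$ such that $x_j=x_1^{\phi_j}$ for all $x\in K$. Each $\phi_j$ fixes $t$, so $\phi_j\in\gp t$ by Lemma~\ref{cent}. Since $\iota$ normalizes $L$, the set $I$ is invariant under $z$.

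Suppose that $I$ contains some $j\ne1$. For $x\in L$, the element $x^\iota$ has entry $x_1^s$ in position $1$ and entry $x_j$ in position $j^z$. Therefore $\phi_j=s\phi_{j^z}$. This gives $s\in\gp t$, a contradiction. So $I=\{1\}$, and conjugating by $c$ gives $K=S^k$.
\end{proof}

\end{document}
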